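\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fraka}{{\mathfrak a}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{A product of norms defines the non-squares in a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poonen's theorem that the non-squares in a number
field $k$ form a diophantine set.
It rests on a character $k^\times \to \{\pm1\}$ that kills the norms from
exactly three quadratic extensions of $k$.
The proof needs neither a local-global principle for rational points nor a
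diophantine definition of a valuation ring, and it produces an explicit
equation.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

In this paper $k$ is a number field, $\OO$ is its ring of integers,
and $k^{\times 2}$ is its group of nonzero squares.
For a number field $F$, we write $I_F$ for the group of fractional ideals,
$\Cl F$ for the class group, and $F_v$ for the completion at a place $v$.
A \defi{prime} is a nonarchimedean place;
the same letter denotes its prime ideal and its normalized valuation.

\subsection{Diophantine sets}

Call $A \subseteq k$ \defi{diophantine over $k$} if for some polynomial $f$
over $k$,
\[
        A = \{t \in k : f(t,x_1,\ldots,x_m)=0
                \text{ for some } x_1,\ldots,x_m \in k\}.
\]
A basic example is the \defi{norm group} attached to $c \in k^\times$:
\[
        N_c := \Nm_{k(\sqrt{c})/k} k(\sqrt{c})^\times
             = \{x^2-cy^2 : x,y \in k\} - \{0\}.
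\]
It contains $k^{\times 2}$, and it depends only on the coset $ck^{\times 2}$.
When $c$ is a square, both descriptions give $N_c=k^\times$.

\subsection{Main result}

We give a new proof of \cite[Theorem~1.1]{Poonen2009}:

\begin{theorem}[Poonen]
\label{T:main}
If $k$ is a number field, then its non-squares form a diophantine set
over $k$.
\end{theorem}

Over $\Q$, the proof leads to the following equation.

\begin{theorem}
\label{T:Q}
A rational number $t$ is a non-square if and only if
\[
        \prod_{d \in \{2,17,34\}} (x_d^2 - d y_d^2)(z_d^2 - d t w_d^2) = 3
\]
has a solution in rational numbers.
\end{theorem}

\subsection{Earlier proofs}

Poonen's argument depends on the theorem of Colliot-Th\'el\`ene, Coray, and
Sansuc \cite{CTCS1980} on rational points of Ch\^atelet surfaces.
Colliot-Th\'el\`ene and Van Geel \cite{CTVG2015} extended it to higher powers.
A second method uses central simple algebras to define families of semilocal
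subrings of $k$.
Koenigsmann \cite{Koenigsmann2016} proved the case $k=\Q$ in this way,
and Eisentr\"ager and Morrison \cite{EM2018}, building on work of Park
\cite{Park2013}, proved the general case.
Dittmann \cite{Dittmann2018} and Hu \cite{Hu2026} gave versions that apply to
rootless polynomials of any fixed degree.
Theorem~\ref{T:main} also follows, through Matiyasevich's theorem, from any
diophantine definition of $\Z$ in $k$;
see \cite{BB2026} for recent work on that much deeper problem.

Both methods need a local-global principle to produce rational points,
and both need diophantine definitions of valuation rings.
The proof below needs neither.
Its global inputs are the finiteness of the class group, the unit theorem,
quadratic reciprocity in Hilbert's form, and the density theorems of Dirichlet
and Chebotarev.

\subsection{A parity character}
\label{S:character}

Fix prime numbers $p$ and $q$, unramified in $k$, such that
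$p \equiv 1 \pmod{8}$ and $q$ is a nonzero square modulo $p$.
They exist by Dirichlet's theorem on primes in arithmetic progressions.
Let
\[
        D := \{p,q,pq\}.
\]
No element of $D$ is a square in $k$, since each has valuation $1$ at some
prime of $k$.

Let $\Sigma$ be the set of places $v$ of $k$ such that neither $p$ nor $q$ is
a square in $k_v$.
These places are nonarchimedean, since $p>0$.
Define a homomorphism $\lambda \colon I_k \to \{\pm1\}$ by
\[
        \lambda(\fraka) := \prod_{v \in \Sigma} (-1)^{v(\fraka)},
\]
and put $\lambda(x):=\lambda(x\OO)$ for $x \in k^\times$.
This character singles out three square classes:

\begin{theorem}
\label{T:three}
Let $c \in k^\times$.
Then $\lambda$ is trivial on $N_c$ if and only if $c \in D k^{\times 2}$.
\end{theorem}

\subsection{Products of norm groups}

To express the condition $\lambda(x)=-1$ by an equation,
we use a second fact.

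\begin{theorem}
\label{T:index}
The subgroup $H:=N_p N_q N_{pq}$ has finite index in $k^\times$.
\end{theorem}

\begin{remark}
\label{R:credit}
The group $H$ and the character $\lambda$ are classical.
They occur in the exercises of Serre and Tate \cite[Exercise~5]{CF1967},
which give the stronger statement that $H$ is the kernel of $\lambda$
on $k^\times$.
Colliot-Th\'el\`ene \cite[Proposition~5.1]{CT2014} treats the corresponding
equation through the Brauer-Manin obstruction.
So Theorem~\ref{T:index} and the ``if'' part of Theorem~\ref{T:three} are
known, and the ``only if'' part is close to known Hasse principles for
multinorm equations \cite{DW2014,BLP2019}.
We prove all three directly.

The plan of twisting an unsolvable equation by $t$, so that the obstruction
disappears, is Poonen's.
Primes inert in two quadratic extensions are used in
\cite{Koenigsmann2016,Park2013,EM2018}, and also by Sun, who contrasts their
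density $1/4$ with $1/2$ after \cite[Theorem~1.5]{Sun2026}.
Dittmann \cite{Dittmann2018} also constructs elements by playing a density
against a class group.
What appears to be new here is that the finite index of $H$ can replace all the
definability machinery.
\end{remark}

\subsection{Outline of paper}

In Section~\ref{S:index} we obtain Theorem~\ref{T:index} from the fact that
every prime of $k$ splits in one of three quadratic extensions.
Section~\ref{S:family} contains the proof of Theorem~\ref{T:three},
by reciprocity in one direction and by a density count in the other.
In Section~\ref{S:equation} we write down the equation that proves
Theorem~\ref{T:main}, and then specialize it to $\Q$.

\section{The product of three norm groups}
\label{S:index}

\begin{lemma}
\label{L:local}
If $v \in \Sigma$, then $v \nmid 2pq$, and $pq$ is a square in $k_v$.
Hence every prime of $k$ splits in $k(\sqrt{d})$ for some $d \in D$.
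\end{lemma}

\begin{proof}
The number $p$ is a square in $\Q_2$, and $q$ is a square in $\Q_p$.
If $q$ is odd, then quadratic reciprocity shows that $p$ is also a square
in $\Q_q$.
So a prime $v \in \Sigma$ cannot divide $2pq$.
By Hensel's lemma, the units of $k_v$ modulo squares then form a group of
order $2$, so the product of the non-square units $p$ and $q$ is a square.
At a prime outside $\Sigma$, either $p$ or $q$ is a square by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:index}]
By Lemma~\ref{L:local}, the product of the three ideal norm maps,
\[
        \prod_{d \in D} I_{k(\sqrt{d})} \longrightarrow I_k,
\]
has every prime in its image, so it is surjective.
It sends triples of principal ideals into $J:=\{h\OO : h \in H\}$.
Thus $I_k/J$ is a quotient of the finite group
$\prod_{d \in D} \Cl k(\sqrt{d})$.
The group $k^\times/\OO^\times H$ injects into $I_k/J$, so it is finite.
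Also $\OO^\times H/H$ is finite,
because $\OO^\times$ is finitely generated and $H$ contains $k^{\times 2}$.
\end{proof}

\section{Family of norm groups}
\label{S:family}

For $a,x \in k^\times$ and a place $v$ of $k$, the Hilbert symbol $(a,x)_v$ is
$1$ if $x$ is a norm from $k_v(\sqrt{a})$, and $-1$ otherwise.
We use three textbook facts, in which $F$ is any number field and density means
Dirichlet density.
\begin{enumerate}
\item[(a)]
The Hilbert symbol is multiplicative in each argument, and
$\prod_v (a,x)_v=1$.
If $v \nmid 2$ is a prime and $a$ is a non-square unit of $k_v$,
then $(a,x)_v=(-1)^{v(x)}$
\cite[V.3.2, V.3.4, VI.8.1]{Neukirch1999}.
\item[(b)]
If $a,b \in F^\times$ and none of $a$, $b$, $ab$ is a square in $F$,
then the primes $w$ of $F$ such that neither $a$ nor $b$ is a square in $F_w$
have density $1/4$.
This is Chebotarev's theorem for $F(\sqrt{a},\sqrt{b})/F$
\cite[VII.13.4]{Neukirch1999}.
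\item[(c)]
The primes in each ideal class of $F$ have density $1/\#\Cl F$
\cite[VII.13.2]{Neukirch1999}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:three}]
By Lemma~\ref{L:local} and (a), every $x \in k^\times$ satisfies
\[
        \lambda(x) = \prod_{v \in \Sigma} (p,x)_v
                   = \prod_{v \in \Sigma} (q,x)_v.
\]
So $\lambda$ is trivial on $N_p$ and on $N_q$.
If $x \in N_{pq}$, then $(p,x)_v=(q,x)_v$ at every place $v$.
For $v \notin \Sigma$ this common value is $1$,
since $p$ or $q$ is a square in $k_v$.
Hence $\lambda(x)$ is the product of $(p,x)_v$ over all places, which is $1$.
Thus $\lambda$ is trivial on $N_c$ whenever $c \in Dk^{\times 2}$.

Now suppose that $c \notin Dk^{\times 2}$, and let $F:=k(\sqrt{c})$;
we allow $F=k$.
The elements of $k^\times$ that are squares in $F$ are those of
$k^{\times 2} \cup ck^{\times 2}$, so none of $p$, $q$, $pq$ is a square
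in $F$.
Consider the character
\[
        \psi := \lambda \circ \Nm_{F/k} \colon I_F \to \{\pm1\}.
\]
Let $w$ be a prime of $F$, lying over the prime $v$ of $k$.
For $w$ outside a set of density $0$ we have $F_w=k_v$,
because the primes of $F$ that are ramified or of residue degree greater than
$1$ over $\Q$ have density $0$.
When $F_w=k_v$, we have $\Nm_{F/k} w = v$,
so $\psi(w)=-1$ if and only if neither $p$ nor $q$ is a square in $F_w$.
By (b), the set $\{w : \psi(w)=-1\}$ has density $1/4$.

If $\lambda$ were trivial on $N_c$, then $\psi$ would be trivial on principal
ideals, so it would be a character of $\Cl F$.
It would then equal $-1$ on none of the ideal classes or on exactly half of
them.
By (c), the same set would have density $0$ or $1/2$, a contradiction.
\end{proof}

\section{An equation for the non-squares}
\label{S:equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:three}, $\lambda$ is trivial on $H$.
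By Theorem~\ref{T:index}, we can therefore write
\[
        \{x \in k^\times : \lambda(x)=-1\} = e_1 H \cup \cdots \cup e_r H
\]
for some $e_1,\ldots,e_r \in k^\times$.
Define the polynomial
\[
        P_t := \prod_{d \in D} (x_d^2 - d y_d^2)(z_d^2 - d t w_d^2).
\]
We will show that $t \in k$ is a non-square if and only if
\begin{equation}
\label{E:main}
        (P_t - e_1) \cdots (P_t - e_r) = 0
\end{equation}
has a solution over $k$ in the twelve unknowns $x_d,y_d,z_d,w_d$.

If $t$ is a square, possibly $0$, then every nonzero value of $P_t$ lies
in $H$.
No $e_i$ lies in $H$, so \eqref{E:main} has no solution.

If $t$ is a non-square, then $dt \notin Dk^{\times 2}$ for some $d \in D$.
Indeed, if $t \in Dk^{\times 2}$, choose $d$ so that $dt$ is a square;
otherwise $t$ lies outside the group $k^{\times 2} \cup Dk^{\times 2}$,
and any $d$ will do.
Theorem~\ref{T:three} now gives $n \in N_{dt}$ with $\lambda(n)=-1$.
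Then $e_i \in nH$ for some $i$.
Every element of $N_{dt}H$ is a value of $P_t$,
as one sees by making the other two factors involving $t$ equal to $1$.
So \eqref{E:main} has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Q}]
Take $k=\Q$, $p=17$, and $q=2$.
The conditions of Section~\ref{S:character} hold, since
$2 \equiv 6^2 \pmod{17}$.
Neither $2$ nor $17$ is a square modulo $3$, so $\lambda(3)=-1$.
It suffices to show that $\Q^\times = H \cup 3H$,
for then we may take $r=1$ and $e_1=3$ in \eqref{E:main}.

Minkowski's bound says that each ideal class of a real quadratic field of
discriminant $\Delta$ contains an integral ideal of norm at most
$\sqrt{\Delta}/2$ \cite[Chapter~5]{Marcus1977}.
Our three fields have $\Delta \le 136$, so this norm is at most $5$.
By Lemma~\ref{L:local}, any prime number $\ell$ is the norm of an ideal in one
of them.
Multiplying by a small ideal in the inverse class shows that $H$ contains
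$\ell m$ or $-\ell m$ for some $m \in \{1,\ldots,5\}$.
Hence $\Q^\times/H$ is generated by $-1$, $2$, $3$, and $5$.
But $H$ contains all nonzero squares, as well as
\[
        -1 = 1^2-2, \qquad 2 = 2^2-2, \qquad 15 = 7^2-34.
\]
Therefore $\Q^\times = H \cup 3H$.
\end{proof}

\begin{thebibliography}{CTVG15}

\bibitem[BLP19]{BLP2019}
E.~Bayer-Fluckiger, T.-Y.~Lee, and R.~Parimala,
\emph{Hasse principles for multinorm equations},
Adv. Math. \textbf{356} (2019), 106818.

\bibitem[BB26]{BB2026}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
preprint (2026), arXiv:2611.16130.

\bibitem[CF67]{CF1967}
J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.),
\emph{Algebraic number theory},
Academic Press, London, 1967.

\bibitem[CT14]{CT2014}
J.-L.~Colliot-Th\'el\`ene,
\emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores},
J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 69--83.

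\bibitem[CTCS80]{CTCS1980}
J.-L.~Colliot-Th\'el\`ene, D.~Coray, and J.-J.~Sansuc,
\emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles},
J. Reine Angew. Math. \textbf{320} (1980), 150--191.

\bibitem[CTVG15]{CTVG2015}
J.-L.~Colliot-Th\'el\`ene and J.~Van Geel,
\emph{Le compl\'ementaire des puissances $n$-i\`emes dans un corps de nombres
est un ensemble diophantien},
Compos. Math. \textbf{151} (2015), 1965--1980.

\bibitem[DW14]{DW2014}
C.~Demarche and D.~Wei,
\emph{Hasse principle and weak approximation for multinorm equations},
Israel J. Math. \textbf{202} (2014), 275--293.

\bibitem[Dit18]{Dittmann2018}
P.~Dittmann,
\emph{Irreducibility of polynomials over global fields is diophantine},
Compos. Math. \textbf{154} (2018), 761--772.

\bibitem[EM18]{EM2018}
K.~Eisentr\"ager and T.~Morrison,
\emph{Universally and existentially definable subsets of global fields},
Math. Res. Lett. \textbf{25} (2018), 1173--1204.

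\bibitem[Hu26]{Hu2026}
G.~Hu,
\emph{Diophantine definitions of nonsplitting for central simple algebras over
global fields},
preprint (2026), arXiv:2611.10924.

\bibitem[Koe16]{Koenigsmann2016}
J.~Koenigsmann,
\emph{Defining $\Z$ in $\Q$},
Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem[Mar77]{Marcus1977}
D.~A.~Marcus,
\emph{Number fields},
Universitext, Springer, New York, 1977.

\bibitem[Neu99]{Neukirch1999}
J.~Neukirch,
\emph{Algebraic number theory},
Grundlehren Math. Wiss. \textbf{322}, Springer, Berlin, 1999.

\bibitem[Par13]{Park2013}
J.~Park,
\emph{A universal first-order formula defining the ring of integers in a number
field},
Math. Res. Lett. \textbf{20} (2013), 961--980.

\bibitem[Poo09]{Poonen2009}
B.~Poonen,
\emph{The set of nonsquares in a number field is diophantine},
Math. Res. Lett. \textbf{16} (2009), 165--170; arXiv:0712.1785.

\bibitem[Sun26]{Sun2026}
Z.-W.~Sun,
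\emph{Diophantine representations over global fields with three unknowns},
preprint (2026), arXiv:2612.28072.

\end{thebibliography}

\end{document}
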